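# The optimal rate of degeneration of the Robin spectral gap on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kielty showed that, for a negative Robin parameter $\alpha$, the spectral gap of a thin double cone is exponentially small. We find the exact asymptotics of this gap in every dimension. We then determine how small the gap can be among all convex domains of diameter at most $D$ and inradius at least $r$, as $r\to0$. In the plane the infimum is asymptotic to $|\alpha|^3D^4r^{-3}e^{-|\alpha|D^2/(2r)}$, so double cones are optimal, constant included. In dimensions $n\ge3$ they are far from optimal: the infimum is $e^{-(1+o(1))|\alpha|D^2/r}$, with twice the exponent.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded, open and convex. Write the negative Robin parameter as $\alpha=-\beta$ with $\beta>0$. The problem
$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u=\beta u\ \text{ on }\partial\Omega$$
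has quadratic form
$$Q(f)=\int_\Omega|\nabla f|^2-\beta\int_{\partial\Omega}f^2,\qquad f\in H^1(\Omega),$$
and eigenvalues $\lambda_1<\lambda_2\le\cdots$, with $\lambda_1<0$. We write
$$g(\Omega)=\lambda_2-\lambda_1,\qquad \kappa=\sqrt{-\lambda_1}.$$

### Previous results

For $\beta=0$, Payne and Weinberger [PW] proved $g\ge\pi^2/(\operatorname{diam}\Omega)^2$. For $\beta>0$, Kielty [K] showed that the diameter gives no positive lower bound. He considered the double cones
$$\mathcal D_\theta=\{(x,y)\in(-1,1)\times\mathbb R^{n-1}:|y|<\tan(\theta/2)(1-|x|)\}$$
and proved that, for fixed $\beta,\epsilon>0$ and small $\theta$,
$$g(\mathcal D_\theta)\le C\,e^{-4(1-\epsilon)\beta/\theta}.\tag{1.1}$$
He conjectured that (1.1) fails for $\epsilon=0$. He also raised the problem of finding lower bounds for the gap on a general class of convex domains. Such a bound is known for rectangular boxes (Laugesen [L]).

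Sharp tunneling asymptotics are known for some fixed planar shapes as $\beta\to\infty$. Helffer and Pankrashkin [HP] treat two equal corners joined by a side, and Helffer, Kachmar and Raymond [HKR] treat symmetric smooth domains. The spectrum of a single sharp infinite cone is studied in [KP, PV]. Exponential lower bounds for gaps of Schrödinger operators appear in [KS, KV].

To my knowledge, (1.1) is the best previous result on the degeneration of the gap at fixed $\beta$ and diameter. I know of no earlier matching lower bound, even for $\mathcal D_\theta$.

### New results

**Theorem 1 (double cones).** Fix $n\ge2$ and $0<\theta_0<\pi/2$, and put $k=\beta/\sin(\theta/2)$. As $k\to\infty$, uniformly in $\theta\in(0,\theta_0]$,
$$\lambda_j(\mathcal D_\theta)=-k^2+(-1)^j\,\frac{(2k)^{n+1}}{(n-1)!}\,e^{-2k}\bigl(1+O(1/k)\bigr),\qquad j=1,2.$$
In particular, for fixed $\beta$ and $\theta\to0$,
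$$g(\mathcal D_\theta)=\frac{2}{(n-1)!}\Bigl(\frac{4\beta}{\theta}\Bigr)^{n+1}e^{-4\beta/\theta}\bigl(1+O(\theta)\bigr).$$

This sharpens (1.1) to an asymptotic equality and proves Kielty's conjecture. It also covers fixed $\theta$ with $\beta\to\infty$.

**Theorem 2 (all convex domains).** There is $c_n>0$ such that, for every $\beta>0$ and every convex $\Omega\subset\mathbb R^n$ of diameter $d$,
$$g(\Omega)\ge \frac{c_n}{d^2}\,(1+\kappa d)^{1-n/2}\,e^{-\kappa d}.\tag{1.2}$$
Consequently, if $d\le D$ and $\Omega$ contains a ball of radius $r$, then, with a smaller $c_n$,
$$g(\Omega)\ge \frac{c_n}{D^2}\Bigl(1+\frac{\beta D^2}{r}\Bigr)^{1-n/2}e^{-\beta D^2/r}.\tag{1.3}$$

By Theorem 1, the exponent $\kappa d$ in (1.2) cannot be replaced by $(1-\epsilon)\kappa d$.

For the main result, fix $\beta,D>0$ and define
$$\gamma_n(r)=\inf\{g(\Omega):\ \Omega\subset\mathbb R^n\text{ convex},\ \operatorname{diam}\Omega\le D,\ \operatorname{inradius}\Omega\ge r\}.$$

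**Theorem 3 (optimal degeneration).** As $r\to0$:

1. $\displaystyle \gamma_2(r)=(1+o(1))\,\frac{\beta^3D^4}{r^3}\exp\Bigl(-\frac{\beta D^2}{2r}\Bigr)$.
2. For $n\ge3$, $\displaystyle \gamma_n(r)=\exp\Bigl(-(1+o(1))\frac{\beta D^2}{r}\Bigr)$.

The double cone has diameter $D=2$ and inradius $r=\sin(\theta/2)$, so its exponent $2k$ equals $\beta D^2/(2r)$. In the plane, therefore, no convex domain asymptotically beats it. For $n\ge3$ we construct convex domains, under the same constraints, whose gap is $g(\mathcal D_\theta)^{2+o(1)}$.

We do not determine the subexponential factor in part 2, and we do not claim that the power of $1+\kappa d$ in (1.2) is optimal.

## 2. Preliminaries

Besides standard facts, we use three published results.

**(A) Poincaré inequality** [KLS, B]. For a log-concave probability measure $\mu$ on $\mathbb R^n$,
$$\operatorname{Var}_\mu f\le C\int|x|^2d\mu\int|\nabla f|^2d\mu,$$
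with $C$ universal.

**(B) Li–Yau Harnack inequality** [LY]. Let $P_t$ be the Neumann heat semigroup of a bounded convex $\Omega\subset\mathbb R^n$. For $f\ge0$ and $0<s<t$,
$$P_tf(y)\ge (s/t)^{n/2}e^{-|x-y|^2/(4(t-s))}P_sf(x).$$
No smoothness is needed: a convex body is an $\mathrm{RCD}^*(0,n)$ space, so [GM, Theorem 1.4] applies.

**(C) Planar sectors** [KP]. On an infinite sector of half-opening $\vartheta<\pi/2$, the lowest Robin eigenvalue is $-\beta^2/\sin^2\vartheta$. Its eigenfunction is $e^{-\beta\xi/\sin\vartheta}$, where $\xi$ is the coordinate along the bisector. As $\vartheta\to0$, the next point of the spectrum is $-\beta^2/(9\vartheta^2)+O(1)$.

We also use the elementary bound $|A|\le\rho\,|\partial A|$ for a convex body $A$ of inradius $\rho$.

Testing $Q$ with $f=e^{\beta x_1}$ and using $\int_{\partial\Omega}f^2\ge\int_{\partial\Omega}f^2\nu_1=2\beta\int_\Omega f^2$ shows that $\kappa\ge\beta$.

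Let $X$ be a Lipschitz vector field with $X\cdot\nu\ge1$ on the part of $\partial\Omega$ where $f\ne0$. The divergence theorem gives
$$\int_{\partial\Omega}f^2\le\int_\Omega\bigl(f^2\operatorname{div}X+2|X||f||\nabla f|\bigr),\qquad 
Q(f)\ge-\int_\Omega\bigl(\beta^2|X|^2+\beta\operatorname{div}X\bigr)f^2.\tag{2.1}$$
If $B(0,r)\subset\Omega$, we may take $X=x/r$, and then
$$Q(f)\ge-\int_\Omega\Bigl(\frac{\beta^2|x|^2}{r^2}+\frac{n\beta}{r}\Bigr)f^2.\tag{2.2}$$

Let $u>0$ be the $L^2$-normalized ground state. For Lipschitz $\zeta$, testing its equation with $\zeta^2u$ gives
$$Q(\zeta u)+\kappa^2\|\zeta u\|^2=\int_\Omega|\nabla\zeta|^2u^2.\tag{2.3}$$

Let $a,b\ge0$ be the $L^2$-normalized positive and negative parts of a second eigenfunction. Testing its equation with each part gives
$$ab=0,\qquad Q(a,b)=0,\qquad Q(a)=Q(b)=\lambda_2.\tag{2.4}$$

## 3. Double cones: proof of Theorem 1

In this section $k$ is large, and constants depend only on $n$ and $\theta_0$.

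**Reduction.** Let $T=\{0<x<1,\ |y|<x\tan(\theta/2)\}$, with base $\Gamma$ at $x=1$ and lateral boundary $\Sigma$. Even and odd eigenfunctions of $\mathcal D_\theta$ correspond to Neumann and Dirichlet conditions on $\Gamma$.

As in [K], we divide by $\phi=e^{-kx}$. This function satisfies $\Delta\phi=k^2\phi$, with $\partial_\nu\phi=\beta\phi$ on $\Sigma$ and $\partial_\nu\phi=-k\phi$ on $\Gamma$. Put $Z=\int_T\phi^2$ and, in this section only,
$$\langle f,h\rangle=\frac1Z\int_Tfh\,\phi^2,\qquad \mathcal E(f,h)=\frac1Z\int_T\nabla f\cdot\nabla h\,\phi^2,$$
$$\mathcal B(f,h)=\frac kZ\int_\Gamma fh\,\phi^2,\qquad \mathcal S(f,h)=\frac\beta Z\int_\Sigma fh\,\phi^2 .$$
We write $\|h\|^2=\langle h,h\rangle$, $\mathcal E(h)=\mathcal E(h,h)$, and so on.

Integration by parts shows that the numbers $\lambda_j+k^2$ are the eigenvalues of $q=\mathcal E-\mathcal B$ on the two spaces
$$V_+=H^1(T),\qquad V_-=\{f\in H^1(T):f|_\Gamma=0\}.$$
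Let $\mu_\pm$ be the lowest eigenvalue on $V_\pm$, and set
$$p=\frac{|\Gamma|e^{-2k}}{Z}=\frac{e^{-2k}}{\int_0^1x^{n-1}e^{-2kx}dx}=\frac{(2k)^ne^{-2k}}{(n-1)!}\bigl(1+O(1/k)\bigr).$$

**Coercivity.** For $|\eta|<\tan(\theta/2)$ let $G(x)=(2x-1)_+\,h(x,x\eta)$. Then
$$|G'|\le\sec(\theta_0/2)|\nabla h|+2|h|.$$
By Cauchy–Schwarz,
$$G(1)^2\le\int_{1/2}^1x^{1-n}e^{2kx}dx\int_0^1|G'|^2x^{n-1}e^{-2kx}dx .$$
The first factor is $(1+O(1/k))e^{2k}/(2k)$. Integrate in $\eta$ and use $\sec^2(\theta_0/2)<2$. For some $\delta>0$ we obtain
$$\mathcal B(h)\le(1-2\delta)\mathcal E(h)+C\|h\|^2.\tag{3.1}$$

Since $\nu_x=-\sin(\theta/2)$ on $\Sigma$, integrating $\partial_x(h^2\phi^2)$ over $T$ gives
$$\mathcal S(h)=\mathcal B(h)+2k^2\|h\|^2-2k\langle h,\partial_xh\rangle.$$
The probability measure $Z^{-1}\phi^2\,dx\,dy$ on $T$ is log-concave and has second moment $O(k^{-2})$. Hence (A), (3.1) and the last identity show that, whenever $\langle h,1\rangle=0$,
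$$\|h\|^2\le Ck^{-2}\mathcal E(h),\qquad q(h)\ge\delta\,\mathcal E(h),\qquad \mathcal S(h)\le C\mathcal E(h).\tag{3.2}$$
In particular, the second eigenvalue on $V_+$ is at least $ck^2$.

**Approximate eigenfunctions.** Let $\psi=e^{-2k(1-x)}$ and $F_\pm=1\pm\psi\in V_\pm$. Since $\psi\phi^2=e^{-2k}$ is constant,
$$\mathcal E(\psi,h)=\frac{2ke^{-2k}}Z\int_T\partial_xh=2\mathcal B(1,h)-2\mathcal S(\psi,h).$$
Therefore
$$q(F_\pm,h)=\mp2\mathcal S(\psi,h)\qquad\text{for all }h\in V_\pm.\tag{3.3}$$
On $\Sigma$ we have $\sin(\theta/2)\,dS=dy$. Direct integration gives
$$\mathcal S(\psi,1)=kp,\qquad 
\mathcal S(\psi)=kp\int_0^1(n-1)x^{n-2}e^{-2k(1-x)}dx\le Cp,\qquad 
\|\psi\|^2\le\frac p{2k}.\tag{3.4}$$

From (3.1) and $q(1)<0$ we get $-C\le\mu_+<0$. Testing with $F_-$, for which $q(F_-)=4k^2\|\psi\|^2\le 2kp$, gives $0\le\mu_-\le C$. Thus
$$\lambda_1=-k^2+\mu_+,\qquad \lambda_2=-k^2+\mu_-.$$

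**Error estimate.** Normalize the positive eigenfunction $f$ for $\mu_\pm$ so that $h=f-F_\pm$ satisfies $\langle h,1\rangle=0$. Testing its equation with $h$ and using (3.3),
$$q(h)=\pm2\mathcal S(\psi,h)+\mu_\pm\bigl(\|h\|^2\pm\langle\psi,h\rangle\bigr).$$
By (3.2) and (3.4),
$$\delta\,\mathcal E(h)\le C\sqrt{p\,\mathcal E(h)}+Ck^{-2}\mathcal E(h).$$
Hence $\mathcal E(h)\le Cp$, and so $\mathcal S(\psi,h)=O(p)$.

Testing instead with $F_\pm$ gives
$$\mu_\pm\langle f,F_\pm\rangle=\mp2\mathcal S(\psi,1\pm\psi+h)=\mp2kp+O(p).$$
Since $\langle f,F_\pm\rangle=1+O(\sqrt p)$, we conclude that $\mu_\pm=\mp2kp\,(1+O(1/k))$. This is the first assertion. The second follows from $2k=4\beta/\theta+O(\theta)$. ∎

## 4. All convex domains: proof of Theorem 2

Constants in this section depend only on $n$. We first show that $\kappa$ alone controls the trace.

**Lemma 4.** For all $f\in H^1(\Omega)$,
$$\beta\int_{\partial\Omega}f^2\le C\bigl(\kappa^2\|f\|^2+\kappa\|f\|\,\|\nabla f\|\bigr).$$

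*Proof.* Let $\ell=1/\kappa$, $x\in\overline\Omega$ and $A=\Omega\cap B(x,\ell)$. By convexity, $|\Omega\cap B(x,2\ell)|\le2^n|A|$.

Apply $Q(f)\ge-\kappa^2\|f\|^2$ to the $\kappa$-Lipschitz cutoff equal to $1$ on $B(x,\ell)$ and to $0$ outside $B(x,2\ell)$. This gives
$$\beta\,|\partial\Omega\cap\overline{B(x,\ell)}|\le2^{n+1}\kappa^2|A|.$$
The cone from $x$ over $\Omega\cap\partial B(x,\ell)$ lies in $\overline A$, so
$$|\Omega\cap\partial B(x,\ell)|\le n\kappa|A|\le n\kappa^2|A|/\beta.$$
Thus $|\partial A|\le|A|/\rho$ with $\rho=\beta/((2^{n+1}+n)\kappa^2)$. It follows that $A$ contains a ball of radius $\rho$.

Choose a maximal $\ell/2$-separated set $\{x_i\}\subset\overline\Omega$. Take a partition of unity $\{\chi_i\}$ on $\overline\Omega$, subordinate to the balls $B(x_i,\ell)$, with $\sum|\nabla\chi_i|\le C\kappa$. Choose balls $B(z_i,\rho)\subset\Omega\cap B(x_i,\ell)$ and put
$$X(y)=\rho^{-1}\sum_i\chi_i(y)(y-z_i).$$
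Convexity gives $X\cdot\nu\ge1$ on $\partial\Omega$. Also $|X|\le C\kappa/\beta$ and $|\operatorname{div}X|\le C\kappa^2/\beta$. Now apply (2.1). ∎

*Proof of Theorem 2.* Put $m=\kappa+1/d$. We may assume $g\le m^2$, since otherwise (1.2) is immediate. Then $\lambda_2\le m^2$, so (2.4) and Lemma 4 give
$$\|\nabla a\|^2+\|\nabla b\|^2\le Cm^2.\tag{4.1}$$

Let $H$ be the Robin operator. Its boundary term is attractive, so $e^{-tH}f\ge P_tf$ for $f\ge0$. By the spectral theorem and Jensen's inequality, $\langle a,e^{-tH}a\rangle\ge e^{-t\lambda_2}$, and likewise for $b$. Hence
$$e^{t\kappa^2}\ge\tfrac12\langle a+b,e^{-tH}(a+b)\rangle\ge e^{-t\lambda_2}+\langle a,P_tb\rangle .$$
Since $1-e^{-tg}\le tg$, this yields
$$tg\,e^{t\kappa^2}\ge\langle a,P_tb\rangle.\tag{4.2}$$

For $0<s<t$ put $\Lambda=(s/t)^{n/2}e^{-d^2/(4(t-s))}$. By (B) and the symmetry of $P_t$,
$$\langle a,P_tb\rangle\ge \Lambda\|a\|_1\|P_sb\|_\infty,\qquad \langle a,P_tb\rangle\ge \Lambda\|b\|_1\|P_sa\|_\infty .$$
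By Jensen's inequality again,
$$\|a\|_1\|P_sa\|_\infty\ge\langle a,P_sa\rangle\ge e^{-s\|\nabla a\|^2},$$
and likewise for $b$. Multiplying the two bounds and using (4.1), we get
$$\langle a,P_tb\rangle\ge \Lambda\, e^{-Csm^2}.$$

Take $s=m^{-2}$ and $t=s+d/(2m)$. Then $t/s\le\frac32md$ and
$$t\kappa^2+\frac{d^2}{4(t-s)}\le1+md.$$
So (4.2) gives $g\ge c\,m^2(md)^{-1-n/2}e^{-md}$. As $md=1+\kappa d$, this is (1.2).

Finally, (2.2) gives $\kappa^2\le\beta^2d^2/r^2+n\beta/r$, so $\kappa d\le\beta D^2/r+n/2$. This yields (1.3). ∎

## 5. Faster degeneration for $n\ge3$: proof of Theorem 3(2)

The lower bound is (1.3). For the upper bound we build a thin domain over an equilateral triangle. The inscribed ball sits at one vertex, and sharp edges sit at the other two. Each sharp edge is then almost a full diameter from the ball and from the other edge.

**The domain.** Fix $0<\eta<1/20$. The quantity $\beta D^2/r$ is scale invariant, so we may assume $D=1+3\eta$. Constants may depend on $n,\beta,\eta$. Put $k=\beta/r$, and define $\varepsilon>0$ by $\varepsilon/\sqrt{1+\varepsilon^2}=r$.

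In $\mathbb R^{n-1}$ let $P_\pm=(\sqrt3/2,\pm1/2,0,\dots,0)$. Let $K$ be the open $\eta$-neighbourhood of the triangle with vertices $0,P_+,P_-$. Set $h_\pm(x)=1-x\cdot P_\pm$ and $h=\min(h_+,h_-)$, and define
$$\Omega=\{(x,z)\in K\times\mathbb R:\ |z|<\varepsilon h(x)\}.$$
This domain is convex and symmetric in $x_2$. For small $r$ it contains $B(0,r)$ and has diameter at most $1+3\eta$.

**The ground state energy.** Over $B(P_+,\eta)$, the domain coincides with the wedge $|z|<\varepsilon h_+(x)$. The function $\phi=e^{-kh_+}$ satisfies $\Delta\phi=k^2\phi$, and $\partial_\nu\phi=\beta\phi$ on the faces of this wedge. Take $\chi\in C_c^\infty(B(P_+,\eta))$ equal to $1$ on $B(P_+,\eta/2)$. Then
$$Q(\chi\phi)+k^2\|\chi\phi\|^2=\int_\Omega|\nabla\chi|^2\phi^2\le C\varepsilon k^{-2},\qquad \|\chi\phi\|^2\ge c\,\varepsilon k^{-2}.$$
Hence
$$\kappa^2\ge k^2-C.\tag{5.1}$$

**The barrier.** Let $L=\frac12-5\eta$. We claim that $h\ge\eta$ on $K\cap\{|x_2|\le L\}$.

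Write $x\in K$ as $sP_++tP_-+e$, with $s,t\ge0$, $s+t\le1$ and $|e|<\eta$. If $h_+(x)<\eta$, then $s+t/2>1-2\eta$. Therefore
$$s-t=4(s+t/2)-3(s+t)>1-8\eta,$$
and so $x_2>L$. The case of $h_-$ is symmetric, which proves the claim.

Consider the field $X=\frac2\eta(x,z/\varepsilon)$. On the lateral boundary $x\cdot\nu\ge\eta$, because $B(0,\eta)\subset K$. On the upper and lower faces, where $|x_2|\le L$,
$$(x,z/\varepsilon)\cdot\nu=\frac{\varepsilon\,x\cdot P_\pm+h}{\sqrt{1+\varepsilon^2}}\ge\frac\eta2 .$$
Also $|X|\le C$ and $\operatorname{div}X\le Ck$. By (2.1),
$$Q(f)\ge-Ck\|f\|^2\quad\text{whenever } f=0\text{ for }|x_2|\ge L.\tag{5.2}$$

**Decay.** We use Agmon's method. Let $m=(1-\eta)k$ and $\zeta=(e^{m(L-|x_2|)}-1)_+$. By (2.3), (5.1) and (5.2), for large $k$,
$$(1-\eta/2)k\,\|\zeta u\|\le\|u\nabla\zeta\|\le m\,(\|\zeta u\|+1).$$
Thus $\|\zeta u\|\le2/\eta$, and therefore
$$M:=\int_{\Omega\cap\{|x_2|<\eta\}}u^2\le Ce^{-2m(L-\eta)}.$$

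Let $\xi=\max(-1,\min(1,x_2/\eta))$. Since $u$ is even in $x_2$, the function $\xi u$ is orthogonal to $u$. By (2.3),
$$g(\Omega)\le\frac{\eta^{-2}M}{1-M}\le C\exp\Bigl(-\frac{(1-\eta)(1-12\eta)}{(1+3\eta)^2}\cdot\frac{\beta D^2}{r}\Bigr).$$
Since $\eta$ is arbitrary, the upper bound follows. ∎

## 6. The plane: proof of Theorem 3(1)

### 6.1 A gradient estimate

We use the following compactness observation twice.

Suppose convex planar domains $\Omega_j\ni0$ converge, locally in Hausdorff distance, to a convex domain. Let $v_j>0$ be weak solutions of
$$\Delta v_j=\kappa_j^2v_j\ \text{ in }\Omega_j,\qquad \partial_\nu v_j=\beta_jv_j\ \text{ on }\partial\Omega_j.$$
Assume that $v_j(0)=1$, that the functions $\log v_j$ are uniformly Lipschitz, and that $\kappa_j$ and $\beta_j$ converge. Then a subsequence converges locally uniformly to a positive weak solution of the limiting problem.

To see this, extend each $\log v_j$ to $\mathbb R^2$ with the same Lipschitz constant and apply Arzelà–Ascoli. Locally, the gradients converge weak-$*$, the indicators of $\Omega_j$ converge in $L^1$, and the boundary arclength measures converge weakly by convexity. So the weak formulation passes to the limit.

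**Lemma 5.** On a bounded convex planar domain, $|\nabla\log u|\le\kappa$.

*Proof.* This is a maximum principle argument of $P$-function type (see [S]). First let $\Omega$ be smooth, with curvature $c\ge0$. Put $v=\log u$ and $W=|\nabla v|^2$. Then $\Delta v=\kappa^2-W$, so
$$\Delta W+2\nabla v\cdot\nabla W=2|\nabla^2v|^2\ge0.$$
Thus $W$ attains its maximum on the boundary. There $W=\beta^2+v_s^2$, where $s$ is arclength. At the maximum point, $v_sv_{ss}=0$.

If $v_s=0$, then $W=\beta^2\le\kappa^2$.

Otherwise $v_{ss}=0$, so $\nabla^2v(\nu,\nu)=\Delta v-c\beta$. Differentiating $\partial_\nu v=\beta$ along the boundary gives $\nabla^2v(\tau,\nu)=-cv_s$, where $\tau$ is the unit tangent. Hence
$$0\le\tfrac12\partial_\nu W=\beta(\kappa^2-W-c\beta)-cv_s^2,$$
and again $W\le\kappa^2$.

For general $\Omega$, approximate by smooth convex domains. The corresponding $\kappa_j$ are bounded by (2.2). The compactness observation gives a positive eigenfunction on $\Omega$ satisfying the estimate. Being positive, it is the ground state. ∎

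### 6.2 Geometry of nearly optimal domains

By scaling we take $D=2$. Put $k=\beta/r$. From now on, constants may depend on $\beta$.

Theorem 1 with $\sin(\theta/2)=r$ gives $\gamma_2(r)\le(16+o(1))k^3e^{-2k}$, which is the required upper bound.

For the lower bound, consider any sequence $r\to0$ and admissible domains $\Omega$ with $g\le17k^3e^{-2k}$. It suffices to prove
$$g\ge(16-o(1))k^3e^{-2k}.\tag{6.1}$$

Theorem 2 gives $g\ge ce^{-2\kappa}$. Hence
$$\kappa\ge k-C\log k,\qquad \lambda_2=-\kappa^2+o(1).\tag{6.2}$$
Applying (2.2) to a largest inscribed disc, we see that the inradius $\rho$ is at most $3r$.

Choose coordinates $(x,y)$ so that $B(0,r)\subset\Omega$ and a diameter is horizontal. Write its endpoints as $P_\pm=(\pm\ell_\pm,y_0)$. Then $\ell_++\ell_-=d\le2$ and $\Omega\subset\{-\ell_-<x<\ell_+\}$.

If $w$ is the vertical extent of $\Omega$, then
$$dw/2\le|\Omega|\le\rho|\partial\Omega|\le\pi d\rho.$$
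Thus $|y|\le Cr$ on $\Omega$.

When $\ell_\pm\ge1/2$, let $T_\pm\subset\Omega$ be the open triangle with vertices $P_\pm$, $(0,r)$ and $(0,-r)$. Let $S_\pm$ be the infinite sector at $P_\pm$ that extends it. Its half-opening is $\vartheta_\pm=(r/\ell_\pm)(1+O(r^2))$, so
$$k_\pm:=\beta/\sin\vartheta_\pm=k\ell_\pm+O(1/k).\tag{6.3}$$
Let $Q_\pm$ be the Robin form of $S_\pm$, and let $\phi_\pm$ be its normalized positive ground state.

**Lemma 6.** Suppose $\ell_+\ge1/2$ and $f\in H^1(\Omega)$ vanishes for $x\le1/4$. Extend $f|_{T_+}$ by zero to $S_+$. Then
$$Q(f)\ge Q_+(f|_{T_+})-C\|f\|^2 .$$
The symmetric statement holds at $P_-$.

*Proof.* Over $0<x<\ell_+$, let $Y(x)$ describe the upper boundary of $\Omega$. Let $L(x)$ describe the upper side of $T_+$, which has slope $\sigma=O(r)$. Since $P_+$ is the endpoint of a diameter, $\partial\Omega$ has no vertical segment there.

The function $e=Y-L$ is concave and nonnegative. For $x\ge1/4$ this gives $e'\le4e$, and hence $|e'|\le8e-e'$.

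On the convex region $A$ between the two graphs, consider the bounded field
$$X=\bigl(1,\ \sigma+\sqrt{1+\sigma^2}+8(y-L(x))\bigr),\qquad \operatorname{div}X=8.$$
Its upward flux through the graph of $L$, per unit $dx$, is $\sqrt{1+\sigma^2}$. Through the graph of $Y$, for $x\ge1/4$, the flux is
$$\sqrt{1+\sigma^2}+8e-e'\ge\sqrt{1+\sigma^2}+|e'|\ge\sqrt{1+Y'^2}.$$
Therefore
$$\beta\int_{\operatorname{graph}Y}f^2\,ds-\beta\int_{\operatorname{graph}L}f^2\,ds\le\beta\int_A\operatorname{div}(f^2X)\le\int_A\bigl(|\nabla f|^2+Cf^2\bigr).$$
Adding the same estimate for the lower boundary proves the lemma. ∎

Fix smooth nonnegative functions $\chi_-,\chi_0,\chi_+$ of $x$ with $\chi_-^2+\chi_0^2+\chi_+^2=1$. We require $\chi_\pm=0$ for $\pm x\le1/4$ and $\chi_\pm=1$ for $\pm x\ge1/2$. Put
$$\Phi_\pm=\chi_\pm\,\phi_\pm\,\mathbf 1_{T_\pm}.$$

**Lemma 7.** We have $\ell_\pm\to1$ and $\kappa\le k+C/k$. After possibly interchanging $a$ and $b$,
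$$\|a-\Phi_-\|+\|b-\Phi_+\|\to0 .$$

*Proof.* The IMS localization formula gives $Q(f)\ge\sum_iQ(\chi_if)-C\|f\|^2$.

For a piece supported in $|x|\le1/2$, (2.2) gives $Q(\chi_if)\ge-\frac12k^2\|\chi_if\|^2$. This covers $\chi_0f$, and it covers $\chi_\pm f$ if $\ell_\pm<1/2$.

To the other pieces apply Lemma 6 and (C). Since $k_\pm\le2k+o(1)$, the spectrum of $Q_\pm$ other than $-k_\pm^2$ lies above $-(\frac49+o(1))k^2\ge-\frac12k^2$. We obtain
$$Q(f)\ge-\bigl(\tfrac12k^2+C\bigr)\|f\|^2-\sum_\pm\bigl(k_\pm^2-\tfrac12k^2\bigr)_+\langle f,\Phi_\pm\rangle^2,\tag{6.4}$$
where a term is omitted if $\ell_\pm<1/2$.

If a term were omitted, the min–max principle would give $\lambda_2\ge-\frac12k^2-C$, contradicting (6.2). So both terms are present. Restricting (6.4) to $f\perp\Phi_\mp$ gives
$$\lambda_2\ge-\max\bigl(k_\pm^2,\tfrac12k^2\bigr)-C.$$
With (6.2), this shows that $\kappa\le k_\pm+C/k$ for both signs. By (6.2), (6.3) and $\ell_++\ell_-\le2$, it follows that $\ell_\pm\to1$ and $\kappa\le k+C/k$.

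Now $k_\pm/k\to1$ and $\lambda_2/k^2\to-1$. Applying (6.4) to $f=a$ and $f=b$ gives
$$\sum_\pm\langle f,\Phi_\pm\rangle^2\ge1-o(1).$$
The functions $\Phi_\pm$ are nonnegative and orthogonal, and their norms tend to $1$. So, up to $o(1)$ in $L^2$, the functions $a$ and $b$ are combinations of $\Phi_-,\Phi_+$ whose coefficient vectors are nonnegative and asymptotically orthonormal. The only nonnegative orthonormal pair in $\mathbb R^2$ is the standard basis, in either order. ∎

### 6.3 The energy between the two tips

Let $F=(a-b)/u$. By Lemma 5, $u$ is Lipschitz and bounded away from zero, so (2.3) extends by density to $\zeta=F$. With (2.4) it gives
$$2g=\int_\Omega|\nabla F|^2u^2 .$$

Put $\omega(x)=1-|x|/\ell_\pm$ for $\pm x\ge0$. We fill the two triangles with the broken lines
$$p_t(x)=\bigl(x,\ y_0+\omega(x)(tr-y_0)\bigr),\qquad -\ell_-<x<\ell_+,\quad -1<t<1.$$
Their slopes are $O(r)$, and the area element is $r\omega\,dx\,dt$. Write $F_t=F\circ p_t$ and $U_t=u\circ p_t$. Then
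$$2g\ge(1-o(1))\,r\int_{-1}^1J(t)\,dt,\qquad J(t)=\int_{-\ell_-}^{\ell_+}|F_t'|^2U_t^2\,\omega\,dx.\tag{6.5}$$
By Lemmas 5 and 7, $|(\log U_t)'|\le m$, where $m=k+C/k$ for a suitable $C>0$.

**Values near the tips.** Let $I_\pm$ be the interval on which $\ell_\pm\mp x\in[1/k,2/k]$, and put $N^2=2k^2/r$. The squared normalization constant of $\phi_\pm$ is $2k_\pm^2/\tan\vartheta_\pm=(1+o(1))N^2$. Hence, uniformly on $I_\pm\times(-1,1)$,
$$\Phi_\pm(p_t(x))=(1+o(1))\,Ne^{-m(\ell_\pm\mp x)},$$
and $r\omega\Phi_\pm^2$ is comparable to $k$ there.

By Lemma 7, the average of $|a/\Phi_--1|^2$ over $I_-\times(-1,1)$ therefore tends to $0$. The same holds for $|b/\Phi_+-1|^2$ over $I_+\times(-1,1)$. By Chebyshev's inequality, for all $t$ outside a set of measure $o(1)$ there are points $x_\pm\in I_\pm$ with
$$a(p_t(x_-))\ge(1-o(1))Ne^{-m(\ell_-+x_-)},\qquad 
b(p_t(x_+))\ge(1-o(1))Ne^{-m(\ell_+-x_+)},\tag{6.6}$$
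uniformly in $t$. Fix such a $t$. Since $ab=0$, the function $b$ vanishes at the first point and $a$ vanishes at the second.

Define $M>0$ and $x_*\in\mathbb R$ by the two equations $U_t(x_\pm)=Me^{\pm m(x_\pm-x_*)}$. The bound on $(\log U_t)'$ gives
$$U_t(x)\ge Me^{m|x-x_*|}\qquad\text{on }[x_-,x_+].\tag{6.7}$$
Let $\bar x=(\ell_+-\ell_-)/2$, which tends to $0$. By (6.6),
$$F_t(x_-)-F_t(x_+)\ge(2-o(1))\frac NM\,e^{-md/2}\cosh\bigl(m(x_*-\bar x)\bigr).$$
Since $md\le2k+o(1)$, Cauchy–Schwarz yields
$$J(t)\ge(4-o(1))\,kN^2e^{-2k}\,\frac{\cosh^2(m(x_*-\bar x))}{R},\qquad 
R=m\int_{x_-}^{x_+}\frac{M^2}{\omega\,U_t^2}\,dx.\tag{6.8}$$

We claim that the fraction in (6.8) is at least $2-o(1)$, uniformly in $t$.

**Case 1: $|x_*-\bar x|\ge k^{-1/2}$.** On $[x_-,x_+]$ we have $\omega\ge c/k$, so (6.7) gives $R\le Ck$. The fraction is at least $ce^{2\sqrt k}/k$, which tends to infinity.

**Case 2: $|x_*-\bar x|<k^{-1/2}$.** We show that $\limsup R\le1/2$ along any sequence of such choices of $(r,t)$. This gives the required uniformity, and we may pass to subsequences freely.

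Put $\widetilde U(X)=U_t(x_*+X/m)/M$. By (6.7), the range $|X|>\sqrt k$ contributes $O(ke^{-2\sqrt k})$ to $R$. On $|X|\le\sqrt k$ we have $\omega\to1$ uniformly. Thus
$$R=(1+o(1))\int_{|X|\le\sqrt k}\widetilde U^{-2}\,dX+o(1),\qquad \widetilde U(X)\ge e^{|X|}.\tag{6.9}$$

If $\widetilde U(0)\to\infty$, then $\widetilde U\to\infty$ pointwise, because $\log\widetilde U$ is $1$-Lipschitz. In that case $R\to0$ by dominated convergence. So we may assume that $\widetilde U(0)$ converges.

Consider the dilated domains $m(\Omega-p_t(x_*))$. They lie in a fixed horizontal strip. They contain the dilated triangles, whose union converges along a subsequence to a horizontal strip of width $2\beta$. By convexity, a subsequence of the dilated domains converges to a horizontal strip.

The dilated Robin parameter is $\beta/m\to0$, and $\kappa/m\to1$. By Lemma 5 and the compactness observation, the dilates of $u/M$ converge along a subsequence to a positive solution $V$ of
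$$\Delta V=V\ \text{ in the strip},\qquad \partial_\nu V=0,\qquad V\le Ce^{|X|}.$$

Expand $V$ in a cosine series across the strip. A coefficient of transverse frequency $\mu$ solves $v''=(1+\mu^2)v$ on $\mathbb R$. The growth bound forces it to vanish unless $\mu=0$. Hence $V=c_+e^X+c_-e^{-X}$.

The bound in (6.9) gives $V\ge e^{|X|}$. Letting $X\to\pm\infty$ shows that $c_\pm\ge1$, so $V\ge2\cosh X$. By dominated convergence in (6.9),
$$\limsup R\le\int_{\mathbb R}\frac{dX}{4\cosh^2X}=\frac12 .$$
This proves the claim.

**Conclusion.** We now have $J(t)\ge(8-o(1))kN^2e^{-2k}$ for all $t$ outside a set of measure $o(1)$. By (6.5),
$$g\ge(8-o(1))\,rkN^2e^{-2k}=(16-o(1))\,k^3e^{-2k}.$$
This is (6.1), and Theorem 3 is proved. ∎
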